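\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ME}{\operatorname{ME}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}

\title[Resource consistency: a short proof]{Resource consistency and maximum entropy:\\
a short proof from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several agents hold overlapping portions of a resource, and only the sizes of the portions are observed. Abraham and Avraham-Re'em (2026) proved that exactly one efficient, symmetric, null rule for dividing the resource is \emph{resource consistent}, and that this rule is equal division under the overlap model of maximum entropy.

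\smallskip

We give a short proof. To each nonzero vector of sizes we attach a decreasing curve of allocations. The vector is a feasible problem exactly when its curve has an efficient point, and the rule selects that point. One identity describes how the curve splits when the resource is cut. Summing its coordinates proves existence, and subtracting it from the consistency equation of a median agent proves uniqueness. The characterization needs neither overlap models nor a preliminary characterization of Diskin's rule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Suppose that three people claim the proportions \((1,1/2,1/2)\) of a garment. If we knew which pieces they meant, we could split every piece equally among those who claim it. The proportions do not tell us this, since the two halves may coincide, be disjoint, or meet partially. \citet{AA2026} study the general form of this difficulty, which includes the simple claims problem of \citet{ONeill1982}.

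\begin{prob}
The portions associated with \(N\) agents cover a resource of size \(1\). Their sizes \(w_1,\dotsc,w_N\) are observed and their intersections are not. What share should each agent get?
\end{prob}

For two agents the standard answer is \emph{concede-and-divide}, which gives them \((1+w_1-w_2)/2\) and \((1+w_2-w_1)/2\). Abraham and Avraham-Re'em single out an extension to \(N\) agents by a consistency axiom. The purpose of this note is to prove their result more simply.

\subsection{Resource consistency}

None of the axioms relates different population sizes, so we fix \(N\geq1\) and put
\[[N]=\{1,\dotsc,N\},\qquad \Omega=\Big\{\vw\in[0,1]^N:\sum\nolimits_i w_i\geq1\Big\}.\]
A \emph{rule} is a map \(R:\Omega\to[0,1]^N\). We call a vector \emph{efficient} if its coordinates sum to \(1\), and a rule efficient if all its values are. A rule is \emph{symmetric} if \(w_i=w_k\) implies \(R_i(\vw)=R_k(\vw)\), and \emph{null} if \(w_i=0\) implies \(R_i(\vw)=0\).

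\smallskip

Call agent \(j\) \emph{partial} in \(\vw\) if \(0<w_j<1\). The \emph{cut} of \(\vw\) along a partial agent \(j\), with factor \(c\geq0\), consists of the two vectors
\begin{equation}\label{eq:parts}
\vv=(1,c\vw_{-j})\quad\text{and}\quad\vu=(0,c^{\ast}\vw_{-j}),\qquad\text{where }c^{\ast}=\frac{1-cw_j}{1-w_j}.
\end{equation}
Here \((a,b\vw_{-j})\) has \(a\) in coordinate \(j\) and \(bw_k\) in each coordinate \(k\neq j\). These vectors describe the portion of \(j\) and its complement, each rescaled to size \(1\), and \(c^{\ast}\) is chosen so that
\begin{equation}\label{eq:mixture}
\vw=w_j\vv+(1-w_j)\vu.
\end{equation}
The factor \(c\) is \emph{admissible} if \(\vv,\vu\in\Omega\).

\begin{defn}[Resource consistency]
A \emph{consistency factor} of a rule \(R\) at \((\vw,j)\) is an admissible factor whose cut satisfies
\begin{equation}\label{eq:consistency}
R(\vw)=w_jR(\vv)+(1-w_j)R(\vu).
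\end{equation}
The rule is \emph{resource consistent} if it has such a factor for every \(\vw\in\Omega\) and every partial agent \(j\).
\end{defn}

\begin{mainthm}[Abraham and Avraham-Re'em; see Theorem~\ref{thm:char}]\label{main:char}
Exactly one rule is efficient, symmetric, null, and resource consistent. Its consistency factor at \((\vw,j)\) is unique and does not depend on \(j\). For two agents it is concede-and-divide.
\end{mainthm}

The common factor \(c_{\vw}\) is \(0\) when \(\sum_iw_i=1\). When \(\sum_iw_i>1\), it is the \emph{overlap factor}, the only root in \((0,1]\) of
\begin{equation}\label{eq:overlap}
c=1-\prod\nolimits_{k}(1-cw_k).
\end{equation}

\subsection{The max-entropy rule}

An \emph{admissible coupling} of \(\vw\) is the law \(\mathbb{P}\) of a random nonempty set \(S\subseteq[N]\) with \(\mathbb{P}(i\in S)=w_i\) for all \(i\). Its entropy is \(H(\mathbb{P})=-\sum_T\mathbb{P}(T)\log\mathbb{P}(T)\), with \(0\log0=0\). For \(\vec{r}\in[0,1]^N\), let \(\mathbb{D}_{\vec{r}}\) be the law of a set that contains each \(i\) independently with probability \(r_i\).

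\begin{mainthm}[Abraham and Avraham-Re'em; see \S\ref{sct:entropy}]\label{main:entropy}
Each \(\vw\in\Omega\) has exactly one admissible coupling \(\mathbb{P}^{\ast}_{\vw}\) of maximal entropy, and the rule of Theorem~\ref{main:char} gives agent \(i\) the share
\[\mathbb{E}_{\mathbb{P}^{\ast}_{\vw}}\big[\mathbf{1}_{\{i\in S\}}/|S|\big].\]
If \(\sum_iw_i>1\), then \(\mathbb{P}^{\ast}_{\vw}=\mathbb{D}_{c_{\vw}\vw}(\,\cdot\mid S\neq\emptyset)\).
\end{mainthm}

\subsection{Related literature}

\subsubsection{The original proof}

The only earlier proof we know is that of \citet{AA2026}. For existence, they obtain the overlap factor by a concavity argument (App.~A), construct the max-entropy coupling (Thm.~3.2), and show that its two conditional laws along a cut again maximize entropy (Prop.~3.3). For uniqueness, a first induction characterizes \emph{Diskin's rule}, the restriction of the rule to \(\max_iw_i=1\) (Prop.~2.4). A second induction rests on proving that all the factors coincide (Lemma~4.5). That lemma has four cases, the last of which uses auxiliary factors and a chain of sign identities (App.~A.1).

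\smallskip

Our simplification is to describe both the domain and the rule by one condition, that a curve passes through an efficient point (Lemma~\ref{lem:curve}). This condition is inherited under cuts by a sum of coordinates, so admissibility and consistency come together, with no couplings to construct or condition. The same identity (Lemma~\ref{lem:cut}) gives uniqueness in a single induction. The boundary cases \(\sum_iw_i=1\) and \(\max_iw_i=1\) need no separate argument, and the coincidence of the factors becomes a consequence of uniqueness.

\smallskip

Several ingredients are taken from their paper. The integral \eqref{eq:curve} and its sum \eqref{eq:total} occur in their Lemma~4.5, and a form of the splitting \eqref{eq:split} occurs in their App.~A.1. The ideas of reading an agent's share from his own cut, and of using an agent whose factor lies between two others, are also theirs. Our induction parameter is the one they use for Diskin's rule, and \S\ref{sct:entropy} follows their use of Gibbs' inequality. None of their results is assumed here.

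\subsubsection{Probability games and recapture}

Up to scale, \eqref{eq:curve} is the diagonal formula of \citet{Owen1972} for the Shapley value of a probability game \citep{Hou2018,Dehez2023}. Equation \eqref{eq:overlap} is also the estimating equation of the multiple-recapture census \citep{Darroch1958}, in which \(1/c\) is the ratio of the whole population to its observed part. This suggests the interpretation of the curve given below.

\subsection{Organization}

Section~\ref{sct:curve} defines the rule and proves the cut identity. Section~\ref{sct:char} proves Theorem~\ref{main:char}, and Section~\ref{sct:entropy} proves Theorem~\ref{main:entropy}.

\section{The allocation curve}\label{sct:curve}

\subsection{The curve and the rule}

Let \(\vx\in[0,\infty)^N\) be nonzero, not necessarily in \(\Omega\). Its \emph{allocation curve} \(F(\vx,\cdot)\) is defined on the interval \(I_{\vx}=[0,1/\max_kx_k]\) by
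\begin{equation}\label{eq:curve}
F_i(\vx,c)=x_i\int_0^1\prod\nolimits_{k\neq i}(1-tcx_k)\,dt,\qquad i\in[N].
\end{equation}
For intuition only: \(F(\vx,c)\) is the result of scattering portions of sizes \(x_1,\dotsc,x_N\) independently over a resource of size \(1/c\), and splitting each covered unit equally.

\begin{lem}\label{lem:curve}
Let \(\vx\in[0,\infty)^N\) be nonzero.
\begin{enumerate}
\item If \(\vx\) has only one positive coordinate, its curve is constant. Otherwise \(F_i(\vx,\cdot)\) is strictly decreasing for every \(i\) with \(x_i>0\).
\item The curve has an efficient point if and only if \(\vx\in\Omega\), and this point is then unique.
\end{enumerate}
\end{lem}

\begin{proof}
For \(0<t<1\), the factor \(1-tcx_k\) is positive on \(I_{\vx}\). It strictly decreases in \(c\) if \(x_k>0\), and equals \(1\) otherwise. This proves (1). Integrating the \(t\)-derivative of \(\prod_k(1-tcx_k)\) over \([0,1]\) gives
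\begin{equation}\label{eq:total}
c\sum\nolimits_iF_i(\vx,c)=1-\prod\nolimits_k(1-cx_k).
\end{equation}
The product vanishes at the right endpoint of \(I_{\vx}\), and \(F(\vx,0)=\vx\). So along the curve, the sum of the coordinates falls continuously from \(\sum_kx_k\) to \(\max_kx_k\). It takes the value \(1\) exactly when \(\max_kx_k\leq1\leq\sum_kx_k\), that is, when \(\vx\in\Omega\). Uniqueness follows from (1).
\end{proof}

\begin{defn}\label{dfn:rule}
For \(\vw\in\Omega\), let \(\ME(\vw)\) be the efficient point of the curve of \(\vw\), and let \(c_{\vw}\) be the least \(c\in I_{\vw}\) with \(F(\vw,c)=\ME(\vw)\).
\end{defn}

By \eqref{eq:total}, \(c_{\vw}\) solves \eqref{eq:overlap}, so \(c_{\vw}\leq1\). It equals \(0\) exactly when \(\sum_iw_i=1\). Otherwise it is the only root of \eqref{eq:overlap} in \((0,1]\), since the curve is efficient at every such root and Lemma~\ref{lem:curve}(1) applies. Taking \(c=1\) in \eqref{eq:total} also shows that
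\begin{equation}\label{eq:top}
\ME(\vw)=F(\vw,1)\quad\text{whenever }\max\nolimits_kw_k=1.
\end{equation}

\subsection{The cut identity}

Let \(j\) be partial in \(\vw\in\Omega\). We consider factors \(c\) such that
\begin{equation}\label{eq:range}
c\in I_{\vw}\quad\text{and}\quad cw_j<1.
\end{equation}
This holds for \(c=c_{\vw}\), because \(c_{\vw}\leq1\). It also holds for every admissible factor: \(\vv\in\Omega\) gives \(cw_k\leq1\) for \(k\neq j\), and \(\vu\in\Omega\) gives \(c^{\ast}>0\), that is, \(cw_j<1\).

\begin{lem}\label{lem:cut}
If \(c\) satisfies \eqref{eq:range}, then the cut \eqref{eq:parts} satisfies
\begin{equation}\label{eq:cut}
F(\vw,c)=w_j\ME(\vv)+(1-w_j)F(\vu,c/c^{\ast}).
\end{equation}
\end{lem}

\begin{proof}
Since \(\max_kv_k=1\), we have \(\vv\in\Omega\) and \(\ME(\vv)=F(\vv,1)\) by \eqref{eq:top}. Since \(c^{\ast}>0\) and \(w_j<1\leq\sum_kw_k\), the vector \(\vu\) is nonnegative and nonzero. Moreover \((c/c^{\ast})\vu=(0,c\vw_{-j})\), so \(c/c^{\ast}\in I_{\vu}\). Thus all terms are defined.

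\smallskip

In coordinate \(j\), both sides of \eqref{eq:cut} equal \(w_j\int_0^1\prod_{k\neq j}(1-tcw_k)\,dt\). For a coordinate \(i\neq j\), multiply
\begin{equation}\label{eq:split}
1-tcw_j=w_j\,c(1-t)+(1-w_j)\,c^{\ast}
\end{equation}
by \(w_i\prod_{k\neq i,j}(1-tcw_k)\) and integrate over \(t\in[0,1]\). The three terms become \(F_i(\vw,c)\), \(w_jF_i(\vv,1)\), and \((1-w_j)F_i(\vu,c/c^{\ast})\).
\end{proof}

\section{Characterization by resource consistency}\label{sct:char}

The following is Theorem~\ref{main:char} with the rule and the factors made explicit.

\begin{thm}\label{thm:char}
The rule \(\ME\) is efficient, symmetric, null, and resource consistent, and no other rule has these four properties. Its only consistency factor at \((\vw,j)\) is \(c_{\vw}\). For \(N=2\) it is concede-and-divide.
\end{thm}

\begin{proof}
\emph{Existence.} The rule is efficient by definition, and symmetric and null by \eqref{eq:curve}. Let \(j\) be partial in \(\vw\), and take \(c=c_{\vw}\) in \eqref{eq:cut}. Both \(F(\vw,c)=\ME(\vw)\) and \(\ME(\vv)\) are efficient, so summing coordinates shows that \(F(\vu,c/c^{\ast})\) is efficient. By Lemma~\ref{lem:curve}(2), \(\vu\in\Omega\) and \(F(\vu,c/c^{\ast})=\ME(\vu)\). Hence \(c_{\vw}\) is admissible, and \eqref{eq:cut} is the consistency equation \eqref{eq:consistency} for \(\ME\).

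\smallskip

\emph{Uniqueness.} Let \(R\) have the four properties. We show that \(R(\vw)=\ME(\vw)\) by induction on the number \(m\) of partial agents in \(\vw\). If \(m=0\), then efficiency, symmetry, and nullity force both rules to split the resource equally among the agents with \(w_i=1\).

\smallskip

Let \(m\geq1\). In any admissible cut along \(j\), the vectors \(\vv\) and \(\vu\) lie in \([0,1]^N\), so by \eqref{eq:mixture} they keep every coordinate of \(\vw\) that equals \(0\) or \(1\). Agent \(j\) is partial in neither, so each has fewer than \(m\) partial agents, and \(R=\ME\) on both.

\smallskip

For each partial \(j\), let \(c_j\) be any consistency factor of \(R\) at \((\vw,j)\), and put \(\vu_j=(0,c_j^{\ast}\vw_{-j})\). Subtracting \eqref{eq:cut} from \eqref{eq:consistency} gives
\begin{equation}\label{eq:difference}
R(\vw)-F(\vw,c_j)=(1-w_j)\big[\ME(\vu_j)-F(\vu_j,c_j/c_j^{\ast})\big].
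\end{equation}
The bracket is a difference of two points on the curve of \(\vu_j\). Coordinate \(j\) vanishes on that curve, so
\begin{equation}\label{eq:own}
R_j(\vw)=F_j(\vw,c_j)\quad\text{for every partial }j.
\end{equation}

If \(m\geq3\), take distinct partial agents \(i,j,k\), named so that \(c_i\leq c_j\leq c_k\). By \eqref{eq:own} and Lemma~\ref{lem:curve}(1),
\[R_i(\vw)=F_i(\vw,c_i)\geq F_i(\vw,c_j)\quad\text{and}\quad R_k(\vw)=F_k(\vw,c_k)\leq F_k(\vw,c_j).\]
So the bracket in \eqref{eq:difference} is nonnegative in coordinate \(i\) and nonpositive in coordinate \(k\). Both coordinates strictly decrease along the curve of \(\vu_j\), so the two points in the bracket are equal. Therefore \(R(\vw)=F(\vw,c_j)\) lies on the curve of \(\vw\). Being efficient, it is \(\ME(\vw)\).

\smallskip

If \(m\leq2\), fix a partial \(j\). In any admissible cut along \(j\), the vector \(\vu\) has at most one partial agent and has sum at least \(1\), so its largest coordinate is \(1\). This forces \(c^{\ast}=1/\max_{k\neq j}w_k\), so there is only one admissible factor. The consistency equations of \(R\) and \(\ME\) thus use the same cut, and have the same right-hand side. This completes the induction.

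\smallskip

\emph{The factors.} For any consistency factor \(c_j\), equation \eqref{eq:own} now reads \(F_j(\vw,c_{\vw})=F_j(\vw,c_j)\). As \(0<w_j<1\), the vector \(\vw\) has a second positive coordinate, and Lemma~\ref{lem:curve}(1) gives \(c_j=c_{\vw}\).

\smallskip

\emph{Two agents.} For \(N=2\) we have \(F_i(\vw,c)=w_i-cw_1w_2/2\). So the two shares differ by \(w_1-w_2\) and sum to \(1\), which is concede-and-divide.
\end{proof}

\begin{rem}
The uniqueness proof needs less than the stated axioms. At each \(\vw\) it uses consistency along only \(\min\{m,3\}\) partial agents, chosen arbitrarily. The other three axioms are needed only when \(m=0\), since for \(m\geq1\) equation \eqref{eq:consistency} already writes \(R(\vw)\) as a mixture of efficient vectors.
\end{rem}

\section{Overlap models and maximum entropy}\label{sct:entropy}

It remains to represent \(\ME\) by equal division. We use Gibbs' inequality \citep[Thm.~2.6.3]{CoverThomas2006}: if \(\mathbb{P}\) and \(\mathbb{Q}\) are laws on a finite set and \(\mathbb{Q}\) is positive on the support of \(\mathbb{P}\), then \(H(\mathbb{P})\leq-\mathbb{E}_{\mathbb{P}}[\log\mathbb{Q}(S)]\), with equality only if \(\mathbb{P}=\mathbb{Q}\).

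\begin{proof}[Proof of Theorem~\ref{main:entropy}]
If \(\sum_iw_i=1\), an admissible coupling has \(|S|\geq1\) and \(\mathbb{E}|S|=1\). So the only one puts mass \(w_i\) on \(\{i\}\), and it yields the shares \(\vw=F(\vw,0)=\ME(\vw)\).

\smallskip

Let \(\sum_iw_i>1\), and put \(c=c_{\vw}\in(0,1]\), \(\vec{r}=c\vw\), and \(\mathbb{Q}=\mathbb{D}_{\vec{r}}(\,\cdot\mid S\neq\emptyset)\). By \eqref{eq:overlap}, the conditioning event has probability \(c\). Hence \(\mathbb{Q}(i\in S)=r_i/c=w_i\), and \(\mathbb{Q}\) is admissible. Using \(1/|S|=\int_0^1(1-t)^{|S|-1}dt\) and independence under \(\mathbb{D}_{\vec{r}}\), we get
\[\mathbb{E}_{\mathbb{Q}}\Big[\frac{\mathbf{1}_{\{i\in S\}}}{|S|}\Big]
=\frac1c\int_0^1\mathbb{E}_{\mathbb{D}_{\vec{r}}}\big[\mathbf{1}_{\{i\in S\}}(1-t)^{|S\setminus\{i\}|}\big]\,dt
=\frac{r_i}{c}\int_0^1\prod\nolimits_{k\neq i}(1-tr_k)\,dt=\ME_i(\vw).\]

Now let \(\mathbb{P}\) be any admissible coupling. If \(r_i\in\{0,1\}\), then \(w_i=r_i\), so \(\mathbf{1}_{\{i\in S\}}=r_i\) holds \(\mathbb{P}\)-almost surely. Thus, \(\mathbb{P}\)-almost surely, \(\mathbb{Q}(S)>0\) and
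\[\log\mathbb{Q}(S)=-\log c+\sum\nolimits_{i:\,0<r_i<1}\big(\mathbf{1}_{\{i\in S\}}\log r_i+\mathbf{1}_{\{i\notin S\}}\log(1-r_i)\big).\]
The expectation of the right-hand side depends only on the marginals \(\vw\), so it is the same under \(\mathbb{P}\) as under \(\mathbb{Q}\), namely \(-H(\mathbb{Q})\). Gibbs' inequality gives \(H(\mathbb{P})\leq H(\mathbb{Q})\), with equality only if \(\mathbb{P}=\mathbb{Q}\).
\end{proof}

The other descriptions of the rule in \citet{AA2026} follow at once. The game \(A\mapsto\mathbb{P}^{\ast}_{\vw}(S\subseteq A)\) is the \(\mathbb{P}^{\ast}_{\vw}\)-mixture of the unanimity games, so by linearity its Shapley value is \(\ME(\vw)\). If \(\max_iw_i=1\), then either \(c_{\vw}=1\) or \(\vw\) has a single positive coordinate. In both cases \(\mathbb{P}^{\ast}_{\vw}=\mathbb{D}_{\vw}\), and equal division under \(\mathbb{D}_{\vw}\) is Diskin's rule. Finally, expanding the product in \eqref{eq:curve} gives, on all of \(\Omega\),
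\[\ME_i(\vw)=w_i\sum\nolimits_{J\subseteq[N]\setminus\{i\}}\frac{1}{|J|+1}\prod\nolimits_{k\in J}(-c_{\vw}w_k).\]

\end{document}
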